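\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\loc{\mathrm{loc}}
\numberwithin{equation}{section}

\title{\sc Lipschitz bounds for very degenerate functionals by a monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Clop, Giova, Hatami and Passarelli di Napoli: local minimizers of
$$\int_\Omega\big(\F(x,Du)+f(x)\cdot u\big)\,dx,$$
with $\F$ uniformly convex only for large gradients, are locally Lipschitz when $f$ and the derivatives of the coefficients lie in $L^n\log^\alpha L$, $\alpha>3n$. The proof uses a quantity, comparable to the mean energy, which does not increase when the ball is halved if the coefficients are frozen. It also covers non-differentiable coefficients and almost minimizers.
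\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification.} 35J47; 35J70; 49N60.}

\section{Introduction}

This note concerns the gradient bound for local minimizers of
\begin{equation}\label{energy}
\mathbb F(u,\Omega)=\int_\Omega\big(\F(x,Du)+f(x)\cdot u\big)\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, and $u,f$ take values in $\R^N$, $N\ge1$. The integrand $\F:\Omega\times\R^{n\times N}\to[0,\infty)$ is a Carath\'eodory function, convex in the second variable. We fix $p\ge2$ and positive constants $\ell,L,\nu,L_1$, and require the following for a.e.\ $x\in\Omega$.
\begin{enumerate}
\item[\bf(F0)] $\ell(|\xi|^p-1)\le\F(x,\xi)\le L(|\xi|^p+1)$ for all $\xi$.
\end{enumerate}
The other conditions concern only $|\xi|\ge1$. Any other radius reduces to this one by scaling.
\begin{enumerate}
\item[\bf(F1)] $\F(x,\xi)=F(x,|\xi|)$ for some function $F$.
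\item[\bf(F2)] $\F(x,\cdot)$ is $C^2$ and $\langle D_{\xi\xi}\F(x,\xi)\lambda,\lambda\rangle\ge\nu|\xi|^{p-2}|\lambda|^2$ for all $\lambda\in\R^{n\times N}$.
\item[\bf(F3)] $|D_{\xi\xi}\F(x,\xi)|\le L_1|\xi|^{p-2}$.
\item[\bf(F4)] $D_\xi\F(\cdot,\xi)$ is weakly differentiable and $|D_{x\xi}\F(x,\xi)|\le k(x)|\xi|^{p-1}$, where $k\in L^n\log^\alpha L_{\loc}(\Omega)$.
\end{enumerate}
For $|\xi|<1$, therefore, $\F$ may be flat, non-smooth, non-radial and merely measurable in $x$. A map $u\in W^{1,p}_{\loc}(\Omega;\R^N)$ is a local minimizer if $\mathbb F(u,B)\le\mathbb F(v,B)$ for all balls $B\Subset\Omega$ and all $v\in u+W^{1,p}_0(B;\R^N)$.

Integrands such as $(|\xi|-1)_+^p$ come from models of congested traffic \cite{BCS}. Lipschitz bounds under conditions at infinity go back to Chipot and Evans \cite{CE} and to Giaquinta and Modica \cite{GM}. For $f=0$, bounded $k$ was treated in \cite{FFM}, and $k\in L^s$ with $s>n$ in \cite{EMM}. Clop, Giova, Hatami and Passarelli di Napoli then reached the Zygmund scale. Their main result \cite[Theorem 1]{CGHP} reads as follows.

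\begin{thm}\label{main}
Assume {\bf(F0)--(F4)} and $f\in L^n\log^\alpha L_{\loc}(\Omega)$, with $\alpha>3n$. Then every local minimizer $u$ of \eqref{energy} has $Du\in L^\infty_{\loc}(\Omega)$. For concentric balls $B_\rho\Subset B_r\Subset\Omega$,
\begin{equation}\label{lip}
\sup_{B_\rho}|Du|\le\hat C\Big(\int_{B_r}(1+|Du|)^p\,dx\Big)^{1/p},
\end{equation}
where $\hat C$ depends only on $n,p,\alpha,\nu,L_1,\rho,r$ and the norms of $k$ and $f$ in $L^n\log^\alpha L(B_r)$.
\end{thm}

The proof in \cite{CGHP} differentiates the full Euler--Lagrange system and runs a Moser iteration with an absorption argument at each step. To justify this it imports an approximation theorem and a Lipschitz theorem for the approximating problems. It then recovers $u$ by penalization and two $\Gamma$-limits. The scheme of an a priori estimate followed by approximation is also used in \cite{EP1,EP2}. For everywhere radial integrands, De Filippis and Mingione \cite{DM1}, building on \cite{BM}, allow weaker integrability: $L(n,1)$ if $n>2$, and $L^2\log^\alpha L$ with $\alpha>2$ if $n=2$. They combine an approximation, a finite Moser iteration and a potential-theoretic iteration, with a separate argument in the plane. The alternative of freezing the coefficients, as in \cite{KuM}, usually relies on the $C^{1,\beta}$ theory of the frozen system \cite{U,Ok}.

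We prove Theorem \ref{main} by freezing, but without that theory. For a ball $B$, a function $w\in L^2(B)$ and a large constant $M$, put
\begin{equation}\label{defN}
\|w\|_B=\Big(\fint_Bw^2\,dx\Big)^{1/2},\qquad
\N_B(w)=\inf_{\kappa\ge2^p}\Big\{\kappa+M\,\|(w-\kappa)_+\|_B\Big\}.
\end{equation}
We apply this to $w=W(Du)$, where
$$W(\xi)=\max\{|\xi|,4\}^{p/2}.$$
For the frozen problem, one Caccioppoli inequality gives
$$\N_{B/2}(w)\le\N_B(w),$$
where $B/2$ is the concentric ball of half the radius. Since the constant is exactly one, this inequality can be perturbed at every scale. On a ball of radius $2^{-j}$, freezing the coefficients and dropping $f$ cost a fraction $\omega_j$ of the energy, of order $j^{1-\alpha/n}$. Hence
$$\N_{B/2}(w)\le(1+c\sqrt{\omega_j})\,\N_B(w).$$
The product of these factors converges precisely when $\alpha>3n$, and this proves the theorem.

The argument works on $u$ itself, so there is no sequence of approximating minimizers and non-uniqueness plays no role. It has a single iteration, treats all $n\ge2$ alike, and quotes no regularity theorem. Since {\bf(F4)} serves only to bound the oscillation of the coefficients, we also obtain the following.

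\begin{thm}\label{second}
Assume {\bf(F0)--(F3)}. Let $\omega$ be positive and non-decreasing on $(0,\infty)$, with $\int_0^1\sqrt{\omega(R)}\,dR/R<\infty$. Suppose that
$$|D_\xi\F(x,\xi)-D_\xi\F(y,\xi)|\le\omega(|x-y|)\,|\xi|^{p-1}$$
for $|\xi|\ge1$ and $x\ne y$ outside a null set. Let $u\in W^{1,p}_{\loc}(\Omega;\R^N)$ satisfy
$$\int_{B_R}\F(x,Du)\,dx\le\int_{B_R}\F(x,Dv)\,dx+\omega(R)\int_{B_R}\big(1+|Du|^p+|Dv|^p\big)\,dx$$
for all $B_R\Subset\Omega$ and $v\in u+W_0^{1,p}(B_R;\R^N)$. Then \eqref{lip} holds with $\hat C=\hat C(n,p,\nu,L_1,\omega,\rho,r)$.
\end{thm}

Several ingredients are classical. The identity behind the Caccioppoli inequality is Uhlenbeck's \cite{U}; see \cite{BM} for its use on level sets. Raising the level in proportion to the truncated mean is the device of Kilpel\"ainen and Mal\'y \cite{KM}; see also \cite{W}. Comparing energies rather than equations follows Giaquinta and Giusti \cite{GG}, and infima of the form \eqref{defN} are known as risk measures \cite{K}. The closest work in spirit is \cite{DM2}, where freezing and truncations of the gradient are combined through a fractional Caccioppoli inequality. Our contribution is to use $\N_B$ as a monotone quantity that is stable under comparison, and to freeze $\F$ in a way that respects its roughness for $|\xi|<1$. We do not claim that $3n$ is optimal, and we do not address the separate higher differentiability theorem of \cite{CGHP}.

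Section \ref{prel} constructs the frozen integrand, and Section \ref{mono} proves the monotonicity formula. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Preliminary results}\label{prel}

The letter $c$ stands for constants depending only on $n,p,\nu,L_1$, and also on $\alpha$ where Zygmund norms are involved. We write $a\simeq b$ for $c^{-1}b\le a\le cb$, also for symmetric matrices. Norms of vectors and matrices are Euclidean, and $I$ is the identity.

At $|\xi|=t$, the Hessian of a radial function $g(|\xi|)$ has the eigenvalues $g''(t)$ and $g'(t)/t$. Both occur because $nN\ge2$. With primes denoting derivatives in $t$, conditions {\bf(F1)--(F3)} therefore give
\begin{equation}\label{eig}
F'(x,t)\simeq t^{p-1},\qquad F''(x,t)\simeq t^{p-2}\qquad(t\ge1).
\end{equation}
Subtracting the bounded function $F(x,1)$ from $\F$ affects no comparison of energies. So we assume from now on that $F(x,1)=0$, and make no further use of {\bf(F0)} or of the sign of $\F$. Convexity along lines through the origin yields
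\begin{equation}\label{inside}
F'(x,1)(|\xi|-1)\le\F(x,\xi)\le0\qquad(|\xi|\le1).
\end{equation}

\subsection{Zygmund classes}

The norm of $L^n\log^\alpha L$ is the least $\lambda$ such that $\int(|\phi|/\lambda)^n\log^\alpha(e+|\phi|/\lambda)\,dx\le1$.

\begin{lem}\label{zyg}
Let $\alpha>n$, and let $\phi\ge0$ have norm at most $1$ in $L^n\log^\alpha L(\R^n)$. If $B$ is a ball of radius $2^{-j}$, $j\ge2$, and $x\in B$, then
$$\|\phi\|_{L^n(B)}\le c\,j^{-\alpha/n},\qquad\int_B\frac{\phi(y)}{|x-y|^{n-1}}\,dy\le c\,j^{1-\alpha/n}.$$
\end{lem}

\begin{proof}
On any ball of radius $R\le1/2$, separate the sets $\{\phi\le R^{-1/2}\}$ and $\{\phi>R^{-1/2}\}$ to get
$$\int_{B_R}\phi^n\,dy\le R^{-n/2}|B_R|+\log^{-\alpha}(R^{-1/2})\le c\log^{-\alpha}(1/R).$$
This gives the first bound. For the second, cover $B$ by the annuli $2^{-i-1}\le|x-y|<2^{-i}$, $i\ge j-1$. By H\"older's inequality, the $i$-th annulus contributes at most $c\|\phi\|_{L^n(B_{2^{-i}}(x))}\le c\,i^{-\alpha/n}$. Now sum over $i$.
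\end{proof}

\subsection{The frozen integrand}

We have no control on the dependence on $x$ for $|\xi|<1$, so we freeze $\F$ only for large $\xi$. Taking a maximum does this while keeping convexity.

\begin{lem}\label{freeze}
Let $B\Subset\Omega$ be a ball and $0<\omega\le1$. Suppose that
\begin{equation}\label{osc}
\Big|F'(x,t)-\fint_BF'(y,t)\,dy\Big|\le\omega\,t^{p-1}\qquad\text{for a.e. }x\in B\text{ and all }t\ge1.
\end{equation}
Then there is $G\in C^\infty(\R^n\times\R^{n\times N})$ with the following properties.
\begin{enumerate}
\item[\bf(G1)] $D_{\xi\xi}G$ is positive definite everywhere.
\item[\bf(G2)] For $|\xi|\ge2$ we have $G(x,\xi)=g(|\xi|)$, with $g$ independent of $x$, and $D_{\xi\xi}G\simeq|\xi|^{p-2}I$.
\item[\bf(G3)] $\displaystyle\int_B|G(x,Z)-\F(x,Z)|\,dx\le3\omega\int_BW(Z)^2\,dx$ for all $Z\in L^p(B;\R^{n\times N})$.
\end{enumerate}
\end{lem}

\begin{proof}
Set
$$a(t)=\fint_BF'(y,t)\,dy+\omega t^{p-1}\quad(t\ge1),\qquad\Phi(t)=\int_1^ta(\max\{\tau,1\})\,d\tau\quad(t\ge0).$$
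The function $\Phi$ is increasing and convex, and satisfies the bounds \eqref{eig} for $t>1$. By \eqref{osc}, $0\le a(t)-F'(x,t)\le2\omega t^{p-1}$. Together with \eqref{inside}, this gives for a.e.\ $x\in B$
$$\Phi(|\xi|)\le\F(x,\xi)\quad\text{if }|\xi|\le1,\qquad0\le\Phi(|\xi|)-\F(x,\xi)\le\omega|\xi|^p\quad\text{if }|\xi|\ge1.$$
Define $H(x,\xi)=\max\{\F(x,\xi),\Phi(|\xi|)\}$ for these $x$, and $H(x,\xi)=\Phi(|\xi|)$ for all other $x\in\R^n$. Then $H$ is convex in $\xi$, equals $\Phi(|\xi|)$ for $|\xi|\ge1$, and satisfies $|H-\F|\le\omega|\xi|^p$ for a.e.\ $x\in B$.

Mollify $H$ in $x$ and in $\xi$ with standard radial kernels of radius $\varepsilon<1$, add $\varepsilon|\xi|^2$, and call the result $G$. Then {\bf(G1)} holds. For $|\xi|\ge2$, the convolution only involves values $\Phi(|\xi'|)$ with $|\xi|/2<|\xi'|<2|\xi|$. This gives {\bf(G2)}, and also $|G-H|\le c\varepsilon|\xi|^p$ there.

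It remains to estimate $e_\varepsilon(x)=\sup_{|\xi|\le2}|G(x,\xi)-H(x,\xi)|$. The convex functions $H(x,\cdot)$ are uniformly bounded on $\{|\xi|\le4\}$, hence uniformly Lipschitz on $\{|\xi|\le3\}$. So $G-H$ is Lipschitz in $\xi$ on $\{|\xi|\le2\}$, uniformly in $x$ and $\varepsilon$. For each fixed $\xi$ it tends to $0$ in $L^1(B)$ as $\varepsilon\to0$. Using finite nets in $\{|\xi|\le2\}$, we find $e_\varepsilon\to0$ in $L^1(B)$. Fix $\varepsilon$ so small that $c\varepsilon\le\omega$ and $\int_Be_\varepsilon\,dx\le\omega|B|$. Then $|G-\F|\le2\omega|\xi|^p+e_\varepsilon$, and {\bf(G3)} follows.
\end{proof}

\begin{lem}\label{convex}
If $G$ is given by Lemma \ref{freeze}, then for all $x,\xi,\xi_0$
$$|W(\xi)-W(\xi_0)|^2\le c\,\Big(G(x,\xi)-G(x,\xi_0)-\langle D_\xi G(x,\xi_0),\xi-\xi_0\rangle\Big).$$
\end{lem}

\begin{proof}
Let $m=\max\{|\xi|,|\xi_0|\}$. If $m\le4$, the left side vanishes. Otherwise it is at most $c\,m^{p-2}|\xi-\xi_0|^2$. On the quarter of the segment $[\xi_0,\xi]$ next to an endpoint of modulus $m$, all points have modulus at least $m/2>2$. Hence $D_{\xi\xi}G\ge c^{-1}m^{p-2}I$ there, while $D_{\xi\xi}G\ge0$ on the rest of the segment. Taylor's formula with integral remainder concludes the proof.
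\end{proof}

\section{The monotonicity formula}\label{mono}

For $M\ge1$ and $w,z\ge2^p$, the definition \eqref{defN} and the triangle inequality give
\begin{equation}\label{Nprop}
\|w\|_B\le\N_B(w)\le(1+M)\|w\|_B,\qquad|\N_B(w)-\N_B(z)|\le M\|w-z\|_B .
\end{equation}

\begin{prop}\label{monot}
There is $M=M(n,p,\nu,L_1)\ge1$ with the following property. If $G$ is given by Lemma \ref{freeze} and $v\in W^{1,p}(B;\R^N)$ is a weak solution of $\operatorname{div}D_\xi G(x,Dv)=0$ in $B$, then
$$\N_{B/2}\big(W(Dv)\big)\le\N_B\big(W(Dv)\big).$$
\end{prop}

\begin{proof}
Write $\sigma=D_\xi G(x,Dv)$ and $w=W(Dv)$, and let $0\le\eta\in C_0^\infty(B)$.

\medskip\noindent\textbf{Step 1.} We justify differentiating the system. This step is qualitative, and its constants $C$ may depend on $G$, $v$, $B$ and $\eta$. By {\bf(G1)}, {\bf(G2)} and compactness, on $\overline B\times\R^{n\times N}$ we have
$$C^{-1}(1+|\xi|)^{p-2}I\le D_{\xi\xi}G\le C(1+|\xi|)^{p-2}I,\qquad|D_{x\xi}G|\le C.$$
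Let $\Delta_s$ be the difference quotient with small increment $h$ in the direction $e_s$, and put
$$\mu=(1+|Dv|)^{p-2},\qquad\mu_h=\big(1+|Dv(x)|+|Dv(x+he_s)|\big)^{p-2}\ge\mu\ge1.$$
Then $\Delta_s\sigma=A_h\Delta_sDv+R_h$, where $|R_h|\le C$ and $A_h$ is the mean of $D_{\xi\xi}G(x,\cdot)$ on the segment from $Dv(x)$ to $Dv(x+he_s)$. As in Lemma \ref{convex}, $C^{-1}\mu_hI\le A_h\le C\mu_hI$. Test $\operatorname{div}\Delta_s\sigma=0$ with $\eta^2\Delta_sv$. The inequalities of Young and H\"older give, uniformly in $h$,
\begin{equation}\label{dq}
\int_B\eta^2\mu_h|\Delta_sDv|^2\,dx\le C\int_{\operatorname{supp}\eta}\big(1+\mu_h|\Delta_sv|^2\big)\,dx\le C.
\end{equation}
Thus $v\in W^{2,2}_{\loc}(B)$ and $\mu|D^2v|^2\in L^1_{\loc}(B)$. By the chain rule, $w\in W^{1,2}_{\loc}(B)$, and $\sigma$ is weakly differentiable with $|D\sigma|\le C\mu(1+|D^2v|)\in L^{p/(p-1)}_{\loc}(B)$. Consequently
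\begin{equation}\label{diff}
\int_B\langle D_s\sigma,D\varphi\rangle\,dx=0
\end{equation}
for all compactly supported $\varphi\in W^{1,p}(B;\R^N)$.

Identity \eqref{diff} also holds for $\varphi=\eta^2\Psi(Dv)$ whenever $\Psi$ is Lipschitz. Indeed, it holds for $\varphi_h=\eta^2\Psi(\Delta_1v,\dots,\Delta_nv)$. These maps converge to $\varphi$ in $L^2$, and by \eqref{dq} their gradients are bounded in $L^2(\mu\,dx)$. So $D\varphi_h\rightharpoonup D\varphi$ in that space, and we may pass to the limit because $D_s\sigma/\mu\in L^2_{\loc}(\mu\,dx)$.

\medskip\noindent\textbf{Step 2.} We claim that for every $\kappa\ge2^p$
\begin{equation}\label{cacc}
\int_B\big|D\big(\eta(w-\kappa)_+\big)\big|^2\,dx\le c\int_B(w-\kappa)_+^2|D\eta|^2\,dx .
\end{equation}
Let $\theta=(1-\kappa/w)_+$ and $E=\{w>\kappa\}$. The map $\xi\mapsto(1-\kappa/W(\xi))_+\,\xi$ is Lipschitz, so we can take $\varphi=\eta^2\theta D_sv$ in \eqref{diff}. Summing over $s$, we obtain
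\begin{equation}\label{tested}
\int_E\eta^2\theta\sum_s\langle D_s\sigma,D_sDv\rangle\,dx+\int_E\langle X,D(\eta^2\theta)\rangle\,dx=0,
\qquad X_i=\sum_sD_s\sigma_i\cdot D_sv .
\end{equation}
On $E$ we have $t:=|Dv|>4$ and $w=t^{p/2}$, and {\bf(G2)} applies. It gives, first,
$$\sum_s\langle D_s\sigma,D_sDv\rangle\ge c^{-1}t^{p-2}|D^2v|^2\ge c^{-1}|Dw|^2 .$$
Second, with $b(t)=g'(t)/t$, it gives $D_s\sigma_i=b\,D_sD_iv+b'\,D_st\,D_iv$. Let $Q$ be the $n\times n$ matrix with entries $t^{-2}D_iv\cdot D_sv$. It is positive semidefinite with trace $1$, so $0\le Q\le I$. Since $\sum_sD_iD_sv\cdot D_sv=tD_it$ and $tb'=g''-b$, we get
$$X=t\big(b\,(I-Q)+g''Q\big)Dt=w\,S\,Dw,\qquad S:=\tfrac2p\,t^{2-p}\big(b\,(I-Q)+g''Q\big)\simeq I .$$
Finally, on $E$,
$$w\,D(\eta^2\theta)=\eta^2(1-\theta)Dw+2\eta(w-\kappa)D\eta .$$
Insert these three relations in \eqref{tested}. The weights $\theta$ and $1-\theta$ add up to one, and we are left with
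$$\int_E\eta^2|Dw|^2\,dx\le c\int_E\eta\,(w-\kappa)\,|Dw|\,|D\eta|\,dx .$$
Young's inequality now gives \eqref{cacc}.

\medskip\noindent\textbf{Step 3.} Fix $\kappa\ge2^p$ and let $d=\|(w-\kappa)_+\|_B$. We must show that $\N_{B/2}(w)\le\kappa+Md$. This is clear if $d=0$. Otherwise set
$$\kappa'=\kappa+\tfrac12Md,\qquad E'=\{x\in B:w>\kappa'\}.$$
By Chebyshev's inequality, $|E'|\le4M^{-2}|B|$. Choose $\eta$ with $\eta=1$ on $B/2$ and $|D\eta|\le c|B|^{-1/n}$. We apply to $\psi=\eta(w-\kappa')_+$ the Sobolev inequality with exponent $\frac{2n}{n+2}\ge1$, then H\"older's inequality, then \eqref{cacc} at the level $\kappa'$:
$$\int_B\psi^2\,dx\le c\Big(\int_{E'}|D\psi|^{\frac{2n}{n+2}}\,dx\Big)^{\frac{n+2}n}\le c|E'|^{2/n}\int_B|D\psi|^2\,dx\le cM^{-4/n}d^2|B| .$$
For $M$ large, depending only on $n,p,\nu,L_1$, this gives $\|(w-\kappa')_+\|_{B/2}\le d/2$. Therefore
$$\N_{B/2}(w)\le\kappa'+\tfrac12Md=\kappa+Md.\eqno\qedhere$$
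\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Fix $M$ as in Proposition \ref{monot}. Let
$$w=W(Du),\qquad K=1+\|k\|_{L^n\log^\alpha L(B_r)}+\|f\|_{L^n\log^\alpha L(B_r)},$$
and extend $k$ and $f$ by zero outside $B_r$. Throughout, $B\subset B_r$ is a ball of radius $2^{-j}$, $j\ge2$.

\medskip\noindent\textbf{Step 1.} We estimate the cost of freezing the coefficients and dropping $f$. Every $\phi\in W^{1,1}(B)$ satisfies
$$\Big|\phi(x)-\fint_B\phi\,dy\Big|\le c(n)\int_B\frac{|D\phi(y)|}{|x-y|^{n-1}}\,dy\qquad\text{for a.e. }x\in B;$$
see \cite[Lemma 7.16]{GT}. We take $\phi=F'(\cdot,t)$, for which $|D\phi|\le k\,t^{p-1}$ by {\bf(F4)}, and apply Lemma \ref{zyg}. With
$$\omega_j=cKj^{1-\alpha/n}$$
we obtain, first for rational $t$ and then by continuity,
\begin{equation}\label{A}
\Big|F'(x,t)-\fint_BF'(y,t)\,dy\Big|\le\omega_j\,t^{p-1}\qquad\text{for a.e. }x\in B\text{ and all }t\ge1 .
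\end{equation}
Next let $v\in u+W^{1,p}_0(B;\R^N)$. By minimality and the inequalities of H\"older and Sobolev,
$$\int_B\big(\F(x,Du)-\F(x,Dv)\big)\,dx\le\int_Bf\cdot(v-u)\,dx\le c\|f\|_{L^n(B)}\int_B|Du-Dv|\,dx .$$
Since $|\xi|\le W(\xi)^2$, Lemma \ref{zyg} gives, after enlarging the constant in $\omega_j$,
\begin{equation}\label{B}
\int_B\big(\F(x,Du)-\F(x,Dv)\big)\,dx\le\omega_j\int_B\big(W(Du)^2+W(Dv)^2\big)\,dx .
\end{equation}
The sequence $\omega_j$ is non-increasing and, because $\alpha>3n$,
\begin{equation}\label{C}
\sum_{j\ge2}\sqrt{\omega_j}<\infty .
\end{equation}

\medskip\noindent\textbf{Step 2.} Suppose $\omega_j\le1$, and let $G$ be given by Lemma \ref{freeze} with $\omega=\omega_j$. It is convex in $\xi$, with $p$-growth from above and below. So $\int_BG(x,Dv)\,dx$ has a minimizer $v\in u+W_0^{1,p}(B;\R^N)$, and $v$ solves $\operatorname{div}D_\xi G(x,Dv)=0$. Put $z=W(Dv)$.

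Integrate Lemma \ref{convex} with $\xi=Du$ and $\xi_0=Dv$. The linear term vanishes by the equation for $v$. Using {\bf(G3)} twice and then \eqref{B}, we get
$$\int_B|w-z|^2\,dx\le c\int_B\big(G(x,Du)-G(x,Dv)\big)\,dx\le4c\,\omega_j\int_B(w^2+z^2)\,dx .$$
Thus $\|w-z\|_B\le c_1\sqrt{\omega_j}\,\big(2\|w\|_B+\|w-z\|_B\big)$ for some $c_1=c_1(n,p,\nu,L_1)\ge1$. Fix the least $j_0\ge2$ such that
$$c_1\sqrt{\omega_{j_0}}\le\tfrac12,\qquad2^{-j_0}\le r-\rho .$$
For $j\ge j_0$ we conclude that $\|w-z\|_B\le4c_1\sqrt{\omega_j}\,\|w\|_B$. Proposition \ref{monot} and \eqref{Nprop} now yield
\begin{equation}\label{almost}
\begin{aligned}
\N_{B/2}(w)&\le\N_{B/2}(z)+2^{n/2}M\|w-z\|_B\\
&\le\N_B(z)+2^{n/2}M\|w-z\|_B\\
&\le\N_B(w)+(1+2^{n/2})M\|w-z\|_B\le\big(1+c\sqrt{\omega_j}\big)\,\N_B(w).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $x_0\in B_\rho$ be a Lebesgue point of $w^2$, and let $B^j=B_{2^{-j}}(x_0)$. These balls lie in $B_r$ for $j\ge j_0$. Iterating \eqref{almost} and using \eqref{Nprop}, we find
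$$w(x_0)=\lim_{j\to\infty}\|w\|_{B^j}\le\limsup_{j\to\infty}\N_{B^j}(w)\le(1+M)\exp\Big(c\sum_{j\ge2}\sqrt{\omega_j}\Big)\|w\|_{B^{j_0}} .$$
The sum is finite by \eqref{C}. Since $|Du|^p\le w^2\le4^p(1+|Du|)^p$, this is \eqref{lip}. The sum and $j_0$ depend only on $n,p,\alpha,\nu,L_1,K$ and $r-\rho$, so $\hat C$ has the stated dependence.\qed

\section{Proof of Theorem \ref{second}}\label{pf2}

Steps 2 and 3 above use {\bf(F4)} and the minimality of $u$ only through \eqref{A}--\eqref{C}, for some non-increasing sequence $\omega_j>0$. Take $\omega_j=2\omega(2^{1-j})$. Averaging the continuity assumption over $y\in B$ gives \eqref{A}, and the almost minimality of $u$ gives \eqref{B}. Finally,
$$\sum_{j\ge2}\sqrt{\omega_j}\le\frac{\sqrt2}{\log2}\int_0^1\sqrt{\omega(R)}\,\frac{dR}R<\infty,$$
which is \eqref{C}.\qed

\end{document}
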